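\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\K}{\mathsf K}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\setlist[enumerate]{itemsep=3pt,topsep=5pt,label=\textnormal{(\roman*)}}

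\title{Non-Resurgent Heat Kernels on Nilpotent Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kontsevich conjectured that the short-time heat expansion of a real-analytic Riemannian manifold with a good complexification is resurgent, with Borel singularities given by complex geodesics. We show that this fails for left-invariant metrics on nilpotent Lie groups and on their compact quotients. On a group of step three we construct a Riemannian metric, and endpoints arbitrarily close to the identity, for which the Borel singularities form a set of positive linear measure. The complex geodesic actions form only a countable set.

In step two the complex geodesic flow is complete, but endless continuability can still fail. It fails for the heat trace of a compact nilmanifold, and at a horizontal endpoint of a Carnot group. The proofs rest on a transfer theorem, which recovers the heat expansions of certain complex metrics from the Borel monodromy of Riemannian ones.
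\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The Borel transform of an analytic heat expansion converges near the origin. In the examples that have been worked out, it continues to the whole plane with isolated singularities, and these are located by complex geodesics. This behavior has been conjectured to be general. We construct counterexamples among homogeneous metrics with polynomial coefficients.

\subsection{Kontsevich's conjecture and nilpotent models}

Let $(M,g)$ be a complete real-analytic Riemannian manifold of dimension $N$. For nearby points $p_0,p_1$, the kernel of $e^{t\Delta}$ has the expansion \cite{MP}
\[
p_t(p_0,p_1)\sim(4\pi t)^{-N/2}e^{-A/t}S(t),\qquad
S(t)=\sum_{n\ge0}a_nt^n,\qquad A=\tfrac14\operatorname{dist}(p_0,p_1)^2 .
\]
We write $\widehat S(\xi)=\mathcal BS(\xi)=\sum a_n\xi^n/n!$ for the Borel transform. Suppose that $g$ extends to a holomorphic metric on a good global complexification $M_\C$. Kontsevich \cite{Kontsevich} predicted that $S$ is resurgent, and that the singularities of $\widehat S$ are the numbers
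\[
A_\gamma-A,\qquad A_\gamma=\frac14\int_0^1g(\dot\gamma,\dot\gamma)\dd\tau,
\]
where $\gamma$ runs over the complex geodesics from $p_0$ to $p_1$. The statement about singularities is formulated as a conjecture in the introduction of \cite{LLT}. See also \cite{Tang}, and \cite{KS} for the wider program on path integrals.

Li, Li and Tang \cite{LLT} proved that $\widehat S$ converges near $0$, and obtained a conditional version of the conjecture. The prediction holds on the hyperbolic plane \cite{Dunne,Kontsevich,LLT}. Tang \cite{Tang} proved its sub-Riemannian analogue on the isotropic Heisenberg groups, at all real endpoints off the vertical axis. For a class of potentials on flat space, Harg\'e \cite{Harge} proved Borel summability.

Several definitions of resurgence are in use, so we fix terminology. Let $f$ be a holomorphic germ at $p\in\C$.
\begin{itemize}
\item $\Sing f$ is the set of endpoints of piecewise $C^1$ paths $\gamma$ from $p$ such that $f$ continues along $\gamma|_{[0,1)}$ but not along $\gamma$.
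\item $f$ is \emph{endlessly continuable} if for each $\ell>0$ there is a finite set $\Omega_\ell$ such that $f$ continues along every path of length less than $\ell$ that avoids $\Omega_\ell$ after leaving $p$; see \cite{CNP,KaSa}.
\item $f$ has the \emph{Iversen property} if the paths along which it continues are dense, in the uniform topology, among all paths from $p$.
\end{itemize}
The definition in \cite{Tang} asks for a locally finite singular set, which implies endless continuability. Kontsevich and Soibelman \cite{KS} point out that critical values can be dense, and ask only for continuation along paths avoiding a countable set. Each of these conditions implies the Iversen property.

Our manifolds are simply connected nilpotent Lie groups $G$ with left-invariant metrics. In exponential coordinates, both the metric and its inverse are polynomial. The complexification is therefore $G_\C\cong\C^N$, with an everywhere nondegenerate algebraic metric. We denote by $S(x;t)$ the series for the endpoints $e$ and $x$. If $\Gamma$ is a cocompact lattice and $x$ is close to $e$, the same series describes the heat kernel of $\Gamma\backslash G$.

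\subsection{Main results}

For germs $f_1,f_2$, write $f_1\leadsto f_2$ if $f_2$ is obtained from $f_1$ by finitely many of the following operations: continuation along a path, linear combination of germs at one point, translation of the variable, differentiation, and passage to a primitive. These operations preserve endless continuability and the Iversen property (Lemma~\ref{lem:closure}).

\begin{theoremA}[Failure of the conjecture; Theorems~\ref{thm:boundary} and \ref{thm:main}]
There are a simply connected nilpotent Lie group $G$ of step three with a cocompact lattice, a left-invariant Riemannian metric on $G$, and a curve $x_\sigma\in G$ tending to $e$ as $\sigma\to0^+$, such that for all small $\sigma>0$:
\begin{enumerate}
\item $\widehat S(x_\sigma;\cdot)\leadsto f_\sigma$, where $f_\sigma$ is a germ in the interior of a parabola that cannot be continued along any path reaching the parabola;
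\item $\widehat S(x_\sigma;\cdot)$ does not have the Iversen property, so $S(x_\sigma;t)$ is not resurgent in any of the senses above;
\item $\Sing\widehat S(x_\sigma;\cdot)$ has positive one-dimensional Hausdorff outer measure, while the complex geodesics from $e$ to $x_\sigma$ have only countably many actions.
\end{enumerate}
\end{theoremA}

A natural way to restrict the conjecture is to require that complex geodesics exist for all complex times. This does not restore endless continuability.

\begin{theoremB}[Non-isolated singularities in step two; Theorems~\ref{thm:trace} and \ref{thm:carnot}]
\leavevmode
\begin{enumerate}
\item There is a compact Riemannian nilmanifold of step two, with complete complex geodesic flow, such that the Borel transform of its heat trace expansion is not endlessly continuable.
\item There are a Carnot group of step two and a horizontal endpoint at which the Borel transform of the sub-Riemannian heat expansion is not endlessly continuable.
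\end{enumerate}
\end{theoremB}

Part (ii) shows that the resurgence theorem of \cite{Tang} does not extend to all Carnot groups of step two.

Complex metrics have null directions, and these allow one to solve the heat equation exactly even when the geodesic flow is complicated. Riemannian metrics have no real null directions. The next result removes this obstacle. We describe a left-invariant metric by its cometric $Q\in\Sym^2\g_\C$.

\begin{theoremC}[Transfer of complex central deformations; Theorem~\ref{thm:transfer}]
Let $\g$ be a nilpotent Lie algebra with rational structure constants and center $\z$. Let $Q=Q_++B$ be nondegenerate, with $Q_+$ real and positive definite and $B\in\Sym^2\z_\C$. Then there are a rational nilpotent Lie algebra $\g'\supset\g$, of step at most $\max(2,\operatorname{step}\g)$, and a Riemannian cometric $Q'$ on $\g'$, such that
\[
\widehat S_{Q'}(x;\cdot)\leadsto\widehat S_Q(x;\cdot)
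\qquad\text{for all $x\in G$ near $e$.}
\]
\end{theoremC}

We use several classical ideas. The amplitude $\tau/\sinh\tau$ of Gaveau and Hulanicki \cite{Gaveau,Hulanicki}, on which \cite{Tang} is based, supplies the poles used in Theorem~C. Reduction along a null direction goes back to Eisenhart \cite{Eisenhart}; see \cite{DBKP} for its use with evolution equations. Imposing a differential equation through variables that enter the action linearly is the device of \cite{MSR}. Natural boundaries for polynomial differential equations are known from Chazy \cite{Chazy}, and we use Ramanujan's equations for the Eisenstein series \cite{Ramanujan}.

\subsection{Organization}
Section~\ref{sec:formal} collects the properties of formal heat kernels that we need. Section~\ref{sec:transfer} proves the transfer theorem. Sections~\ref{sec:two} and \ref{sec:three} apply it in steps two and three, and are independent of each other. Section~\ref{sec:conclusion} lists what remains open.

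\section{Continuation properties and formal heat kernels}\label{sec:formal}

We first check that the relation $\leadsto$ preserves resurgence. We then prove a uniqueness statement for formal heat kernels and derive three identities from it.

\subsection{Stability of the continuation properties}

\begin{lemma}\label{lem:closure}
\leavevmode
\begin{enumerate}
\item Suppose $f_1\leadsto f_2$. If $f_1$ has the Iversen property, or is endlessly continuable, then the same is true of $f_2$.
\item If $\Sing f$ has one-dimensional Hausdorff measure zero, then $f$ has the Iversen property.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Translations, derivatives and primitives are immediate. The paths along which a germ continues form an open set. Since finite intersections of dense open sets are dense, linear combinations preserve the Iversen property. They preserve endless continuability by taking the union of the sets $\Omega_\ell$.

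Now let $f_2$ be the continuation of $f_1$ along a path $\alpha$, which we may take to be polygonal, and let $\gamma$ start at the end of $\alpha$. Suppose $f_1$ continues along a path $\alpha'\gamma'$ close enough to $\alpha\gamma$. Its continuation along $\alpha'$ is then the germ of $f_2$ at the end of $\alpha'$. So $f_2$ continues along a short segment followed by $\gamma'$, and this path is close to $\gamma$. This gives the Iversen property. For endless continuability, put $\ell'=\ell+\operatorname{length}(\alpha)+1$ and use the set $\Omega_{\ell'}$ of $f_1$. If $\gamma$ has length less than $\ell$ and avoids this set after its start, a small perturbation of $\alpha$ and of an initial piece of $\gamma$ makes $\alpha\gamma$ avoid it too.

(ii) Radial projection is locally Lipschitz away from its center. Hence almost every open ray from a given point misses $\Sing f$. The polygonal paths that miss $\Sing f$ after their start are therefore dense, and $f$ continues along each of them.
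\end{proof}

\subsection{Existence and uniqueness}

Let $L$ be a second-order operator with holomorphic coefficients near $0\in\C^N$, with $L1=0$. We call $L$ \emph{nondegenerate} if its second-order part is the cometric $g^*$ of a holomorphic metric $g$. The next lemma is Hadamard's construction \cite{Hadamard}; for real metrics the estimate is proved in \cite{LLT}.

\begin{lemma}\label{lem:gevrey}
If $L$ is nondegenerate, the equation $(\partial_t-L)\K=0$ has a formal solution
\[
\K_L=t^{-N/2}e^{-A(x)/t}S_L(x;t),\qquad S_L=\sum_{n\ge0}a_n(x)t^n,
\]
with $A(x)=\frac14g_0(x,x)+O(|x|^3)$ and $a_0(0)=1$. The functions $A$ and $a_n$ are holomorphic on a common neighborhood of $0$, where $|a_n|\le C^{n+1}n!$. If $L$ depends holomorphically on a parameter, then so do $A$ and $a_n$, and the neighborhood and the constant are locally uniform.
\end{lemma}

\begin{proof}
In normal coordinates take $A=\frac14g_0(x,x)$. The equation becomes
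\[
(n+x\cdot\partial_x+LA-N/2)\,a_n=La_{n-1},\qquad a_{-1}=0.
\]
Since $LA-N/2$ vanishes at $0$, there is a holomorphic solution $a_0$ with $a_0(0)=1$. Put $a_n=a_0b_n$ and $\widetilde L=a_0^{-1}\circ L\circ a_0$. Then
\[
b_n(x)=\int_0^1\tau^{n-1}(\widetilde Lb_{n-1})(\tau x)\dd\tau .
\]
Start on a polydisc of radius $2\rho$ and reduce the radius by $\rho/n$ at each of $n$ steps. Cauchy's inequalities give $|b_n|\le(Cn^2)^n/n!\le(Ce^2)^nn!$ on the polydisc of radius $\rho$. Every step is holomorphic and locally uniform in parameters.
\end{proof}

For a Riemannian Laplacian, $S_L$ is the series of the introduction.

Let $\M_L$ be the space of formal sums
\[
t^{-N/2}e^{-g_0(x,x)/4t}\sum_{j\ge0}t^{j/2}P_j(x/\sqrt t),
\]
where the $P_j$ are polynomials. We call $j$ the \emph{weight}. Taylor expansion places $\K_L$ in $\M_L$, with $P_0=1$. This expansion determines $A$ and $S_L$. Indeed, if $e^{-A/t}S=e^{-A'/t}S'$, where $S,S'\in\C[[x,t]]$ have constant term $1$, then $(A'-A)/t=\log(S'/S)\in\C[[x,t]]$. Hence $A=A'$ and $S=S'$.

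\begin{lemma}\label{lem:unique}
Every solution of $(\partial_t-L)\K=0$ in $\M_L$ is a constant multiple of $\K_L$.
\end{lemma}

\begin{proof}
The first nonzero polynomial $P_j$ of a solution satisfies
\[
\bigl(j+x\cdot\partial_x-2g_0^*(\partial_x,\partial_x)\bigr)P_j=0 .
\]
Its top-degree part gives $j+\deg P_j=0$. So a nonzero solution starts with a nonzero constant $P_0$. Apply this observation to $\K-P_0\K_L$.
\end{proof}

\subsection{Three identities}

\begin{lemma}[Null reduction]\label{lem:null}
In coordinates $(z,a,b)\in\C^{N-2}\times\C\times\C$, let
\[
L=\partial_a\partial_b+L_1(z,\partial_z,\partial_b),\qquad L_{\rm red}=L_1(z,\partial_z,0).
\]
Then $L$ is nondegenerate if and only if $L_{\rm red}$ is. In that case
\[
S_L(z,0,b;t)=S_{L_{\rm red}}(z;t).
\]
\end{lemma}

\begin{proof}
For a covector $p$, the $a$-component of $g^*p$ is $p_b/2$, and $p_a$ enters only the $b$-component. This gives the first claim. It also shows that $g_0$ restricts on $\{a=0\}$ to the corresponding form for $L_{\rm red}$.

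The operator $a+t\partial_b$ commutes with $\partial_t-L$ and raises the weight. By Lemma~\ref{lem:unique} it annihilates $\K_L$. On $\{a=0\}$ we therefore have $\partial_b\K_L=0$ and $\partial_a\partial_b\K_L=-\K_L/t$. So $t\K_L|_{a=0}$ solves the heat equation of $L_{\rm red}$. It lies in $\M_{L_{\rm red}}$ and has $P_0=1$, so it equals $\K_{L_{\rm red}}$.
\end{proof}

Throughout the paper,
\begin{equation}\label{eq:W}
W(z)=\frac{\pi\sqrt z}{\sinh\pi\sqrt z}=\prod_{l\ge1}\Bigl(1+\frac z{l^2}\Bigr)^{-1}.
\end{equation}
The function $W(z)-2/(1+z)$ is holomorphic for $|z|<4$.

\begin{lemma}[Magnetic blocks]\label{lem:block}
Let $L$ be nondegenerate, and let $C_1,\dots,C_m$ be vector fields commuting with $L$ and with each other. With new variables $w_0,\dots,w_m$, put
\[
L'=L+\partial_{w_0}^2+\sum_{j=1}^m(\partial_{w_j}+w_0C_j)^2,\qquad
P=\pi^{-2}\sum_{j=1}^mC_j^2 .
\]
Then $\K_{L'}|_{w=0}=t^{-(m+1)/2}\,W(-t^2P)\,\K_L$.
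\end{lemma}

\begin{proof}
Replace the $C_j$ in $L'-L$ by imaginary constants $c_j$. The result is a Laplacian with constant magnetic field of rank two and strength $|c|$. Let $k(t,w;c)$ be its heat kernel based at $0$. By Mehler's formula, $k$ is $(4\pi t)^{-(m+1)/2}e^{-|w|^2/4t}$ times a power series in $tc$ with coefficients polynomial in $w/\sqrt t$. At $w=0$ this series equals $t|c|/\sinh(t|c|)=W(-t^2\sum c_j^2/\pi^2)$.

Each $tC_j$ raises the weight, so $k(t,w;C)\K_L$ is defined in $\M_{L'}$. It solves the heat equation of $L'$, because the $C_j$ commute with $L$ and with each other. Lemma~\ref{lem:unique} finishes the proof.
\end{proof}

\begin{lemma}[Central deformations]\label{lem:deform}
Let $Z$ be a vector field commuting with $L$, and suppose that $L+\kappa Z^2$ is nondegenerate for $|\kappa|\le R$. There is a nowhere vanishing holomorphic function $c(\kappa)$ near this disk, with $c(0)=1$, such that $\K_\kappa=c(\kappa)\K_{L+\kappa Z^2}$ satisfies $\partial_\kappa\K_\kappa=tZ^2\K_\kappa$.
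\end{lemma}

\begin{proof}
The operator $\partial_\kappa-tZ^2$ commutes with $\partial_t-L-\kappa Z^2$ and does not lower the weight. By Lemma~\ref{lem:unique}, it multiplies $\K_{L+\kappa Z^2}$ by a holomorphic function $c_1(\kappa)$. Take $c=\exp(-\int_0^\kappa c_1)$.
\end{proof}

\section{Borel monodromy and complex central deformations}\label{sec:transfer}

We prove Theorem~C. An explicit integral over $\R^6$ has, on a secondary sheet of its Borel plane, a pole that moves with a parameter at a nonreal speed. Coupling this integral to a central direction changes the cometric by a small nonreal amount. We then iterate.

\subsection{Admissible cometrics and elementary extensions}

A real nilpotent Lie algebra $\g$ is \emph{rational} if it is given a basis with rational structure constants. Its simply connected group $G$ then has a cocompact lattice \cite{Malcev}. A symmetric tensor $Q=\sum Q^{ij}E_i\otimes E_j\in\Sym^2\g_\C$ defines the left-invariant operator $L_Q=\sum Q^{ij}E_iE_j$. If $Q$ is real and positive definite, $L_Q$ is the Laplace--Beltrami operator, because $G$ is unimodular. For nondegenerate $Q$, we write $\K_Q$ and $S_Q$ for the objects of Lemma~\ref{lem:gevrey} based at $e$.

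\begin{definition}
Let $\z\subset\g$ be a rational central subspace. A nondegenerate $Q$ is \emph{admissible} (with respect to $\z$) if $Q=Q_++B$, where $Q_+$ is real and positive definite and $B\in\Sym^2\z_\C$.
\end{definition}

We enlarge a pair $(\g,Q)$ in two ways.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item \emph{Adding a flat direction.} Adjoin a central generator $T$, and add $T^2$ to $Q$.
\item \emph{Attaching a block for $P$.} Let $P\in\Sym^2\g$ be positive semidefinite, with range a rational central subspace. Write $\pi^2P=\sum_{j=1}^mC_j^2$ with independent $C_j$. Adjoin generators $U_0,\dots,U_m$, whose only nonzero brackets are $[U_0,U_j]=C_j$, and add $\sum_{j=0}^mU_j^2$ to $Q$.
\end{enumerate}
The algebra in (b) is rational, since a linear change of $U_1,\dots,U_m$ replaces the $C_j$ by a rational basis of their span. In both cases central elements remain central, and the new step is at most $\max(2,\operatorname{step}\g)$. In coordinates, $U_0=\partial_{w_0}$ and $U_j=\partial_{w_j}+w_0C_j$, so Lemma~\ref{lem:block} describes (b). For $m$ flat directions $T_j=\partial_{x_j}$ and a formal power series $f$, we have termwise
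\begin{equation}\label{eq:flat}
f(itT)\,e^{-|x|^2/4t}\big|_{x=0}=(\pi t)^{-m/2}\int_{\R^m}f(\eta)\,e^{-|\eta|^2/t}\dd\eta .
\end{equation}

\subsection{An auxiliary integral}

For $\eta=(\eta_0,\eta_1,\eta_2)\in\C^3=\R^6$, define $\mathbf r=(r_1,r_2,r_3)\in\R^3$ by
\[
r_1+ir_2=2\eta_1\bar\eta_2,\qquad r_3=|\eta_1|^2-|\eta_2|^2 .
\]
Thus $|\mathbf r|=|\eta_1|^2+|\eta_2|^2$. Fix $\theta=1/10$, and consider the positive definite real quadratic forms
\[
P_1=|\eta|^2+\theta r_1,\qquad P_2=\tfrac12\bigl(|\eta|^2+\theta r_2\bigr).
\]
Define the formal series
\begin{equation}\label{eq:Psi}
\Psi(s,t)=(\pi t)^{-3}\int_{\R^6}e^{-|\eta|^2/t}\,W(P_1+s)\,W(P_2)\dd\eta
=\sum_{k\ge0}\Psi_k(t)s^k,
\end{equation}
and put $\psi(s,\xi)=\mathcal B(t\Psi)$. Let $\alpha$ be the segment from $0$ to $p=-1+i/50$, and let $\lambda$ be the positively oriented circle about $-1$ based at $p$.

\begin{lemma}\label{lem:aux}
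There is $s_0\in(0,1)$ such that, for $|s|\le s_0$, the germ $\psi(s,\cdot)$ continues along $\alpha\lambda$, holomorphically in $s$. The continuation along $\alpha\lambda$ minus the continuation along $\alpha$ equals
\begin{equation}\label{eq:var}
v(s,\xi)=-\frac{2\pi}{\theta^2}\left[(1+i)\,W\Bigl(\frac{\xi+im}2\Bigr)-(1-i)\,W\Bigl(\frac{\xi-im}2\Bigr)\right],
\end{equation}
where $m=1+s+\xi$. In the disk $|\xi|<2$, the only singularities of $v$ are two simple poles
\[
\xi=\omega_\pm+\kappa_\pm s,\qquad
\omega_\pm=\frac{-3\pm i}2,\qquad \kappa_\pm=-\frac{1\pm i}2 .
\]
Their residues $c_\pm=\mp8\pi/\theta^2$ do not depend on $s$.
\end{lemma}

\begin{proof}
In polar coordinates, $\psi=\partial_\xi J$, where $J$ is $\xi^2/2$ times the mean of $W(\xi P_1+s)W(\xi P_2)$ over $S^5$. On $S^5$ the quantity $r=|\mathbf r|$ has density $2r$ on $[0,1]$, and the direction of $\mathbf r$ is uniform. Write $r_1=x$ and $r_2+ir_3=\sqrt{r^2-x^2}\,e^{i\phi}$. The distribution of $\mathbf r$ is then $\dd x\dd r\dd\phi/2\pi$ on $|x|\le r\le1$. Set
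\[
H(x,r)=\int_0^r\frac1{2\pi}\int_0^{2\pi}
W\Bigl(\frac\xi2\bigl(1+\theta\sqrt{\varrho^2-x^2}\cos\phi\bigr)\Bigr)\dd\phi\dd\varrho .
\]
This function is odd in $r$. It is holomorphic for $|x|,|r|<2$ and $|\xi|<3/2$, because the mean over $\phi$ is even in the square root and the argument of $W$ stays in the unit disk. We obtain
\[
J=\frac{\xi^2}2\int_{-1}^1W\bigl(\xi(1+\theta x)+s\bigr)\bigl(H(x,1)-H(x,|x|)\bigr)\dd x .
\]
For small $s$ the integrand has no pole when $\xi$ lies on $\alpha$, so this formula continues $J$ along $\alpha$.

Let $|\xi+1|<1/40$ and $|s|<1/100$, and put $x_0=-m/(\theta\xi)$. Then $|x_0|<1/2$. The first factor in the integrand is $2/\bigl(\theta\xi(x-x_0)\bigr)$ plus a holomorphic function. The second is $H(x,1)-H(x,x)$ for $x>0$, and $H(x,1)+H(x,x)$ for $x<0$. Integrating over the two halves of the interval gives
\[
J=\frac{2\xi}\theta\,H(x_0,x_0)\log x_0+\text{a holomorphic function of }(s,\xi).
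\]
A coordinate of a uniform point on $S^2$ is uniform on $[-1,1]$. Hence the substitution $\varrho=x\varrho'$ gives
\[
H(x,x)=\frac x2\int_{-1}^1W\Bigl(\frac\xi2(1+i\theta xn)\Bigr)\dd n .
\]
Along $\lambda$, the function $\log x_0$ increases by $2\pi i$. Since $\theta\xi x_0=-m$, the increment of $J$ is
\[
-\frac{2\pi}{\theta^2}\int_{\xi-im}^{\xi+im}W(z/2)\dd z .
\]
Differentiation in $\xi$ gives \eqref{eq:var}. By \eqref{eq:W}, the poles in $|\xi|<2$ are the solutions of $\xi\pm im=-2$, and the residues follow from $W(z/2)\sim4/(2+z)$.
\end{proof}

\subsection{A single deformation step}

Fix the absolute constant $R=10/s_0$. Let $Q$ be a cometric on a rational nilpotent algebra $\g$, and let $Z$ be a real multiple of a rational central element. For $\varepsilon>0$ we define an extension $Q^\sharp$ as follows. Start from $\varepsilon Q$ and add six flat directions $T=(T_1,\dots,T_6)$. Attach blocks for $P_1(T)+\varepsilon Z^2$ and for $P_2(T)$. Finally divide the cometric by $\varepsilon$. After rescaling the new generators, $Q^\sharp$ arises from $Q$ by six operations (a) and two operations (b).

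\begin{proposition}\label{prop:step}
Suppose that $Q+\kappa Z^2$ is nondegenerate for $|\kappa|\le R$. If $\varepsilon$ is small, then for both signs and all $x\in G$ near $e$,
\[
\widehat S_{Q^\sharp}(x;\cdot)\leadsto\widehat S_{Q+\kappa_\pm Z^2}(x;\cdot).
\]
\end{proposition}

\begin{proof}
Write the family of Lemma~\ref{lem:deform} as
\[
\K_\kappa=t^{-N/2}e^{-(A+\delta(\kappa))/t}S(\kappa;t),\qquad
S(\kappa;t)=c(\kappa)S_{Q+\kappa Z^2}(x;t),
\]
where $\delta(0)=0$ and $\delta=O(|x|^2)$. We suppress $x$ from the notation.

We have $\widehat S_{\varepsilon Q}(x;\xi)=\widehat S_Q(x;\varepsilon\xi)$, and the relation $\leadsto$ is preserved when both germs are dilated by the same factor. Replace $(Q,Z)$ by $(\varepsilon Q,\sqrt\varepsilon Z)$. By Lemma~\ref{lem:gevrey}, we may then assume that $\varepsilon=1$ and that $\widehat S(\kappa;\xi)$ is holomorphic and bounded by a constant $M$ for $|\kappa|\le R$, $|\xi|\le5$, and $x$ in a complex neighborhood of $e$. We shrink this neighborhood so that $|\delta|\le1$.

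\smallskip
\emph{Step 1: a series of convolutions.} By Lemma~\ref{lem:block} and \eqref{eq:flat}, the restriction of $\K_{Q^\sharp}$ to $G$ is a power of $t$ times $\Psi(-t^2Z^2,t)\K_Q$. By Lemma~\ref{lem:deform}, $(t^2Z^2)^k\K_Q=(t\partial_\kappa)^k\K_\kappa|_{\kappa=0}$. Therefore
\begin{equation}\label{eq:sum}
S_{Q^\sharp}=\sum_{k\ge0}(-1)^k\Psi_kS_k,\qquad
S_k=(t\partial_\kappa)^k\bigl[e^{-\delta(\kappa)/t}S(\kappa;t)\bigr]_{\kappa=0}.
\end{equation}
The sum converges in $\C[[x,t]]$, since $S_k$ vanishes to order at least $k$ at the origin.

Let $I$ denote integration from $0$ in $\xi$. Expand the exponential in \eqref{eq:sum}, and note that the powers $\delta^j$ with $j>k$ do not contribute. The binomial formula gives
\begin{equation}\label{eq:Sk}
\widehat S_k(\xi)=\partial_\kappa^k\Bigl[(I^k\widehat S)\bigl(\kappa;\xi-\delta(\kappa)\bigr)\Bigr]_{\kappa=0}.
\end{equation}
Since $|I^k\widehat S|\le M5^k/k!$, Cauchy's inequality yields
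\begin{equation}\label{eq:bound}
|\widehat S_k(\xi)|\le M(5/R)^k=M(s_0/2)^k,\qquad |\xi|\le4 .
\end{equation}
Write $\psi=\sum\psi_ks^k$ and $v=\sum v_ks^k$, and put $\Phi=\mathcal B(t^2S_{Q^\sharp})=I^2\widehat S_{Q^\sharp}$. Using $\mathcal B(tf_1f_2)=\widehat f_1*\widehat f_2$, we get
\begin{equation}\label{eq:conv}
\Phi(\xi)=\sum_{k\ge0}(-1)^k\int_0^\xi\psi_k(\zeta)\,\widehat S_k(\xi-\zeta)\dd\zeta .
\end{equation}
Indeed, $|\psi_k|\le Cs_0^{-k}$, so the right side converges uniformly for $(x,\xi)$ near $(e,0)$. By \eqref{eq:sum}, both sides have the same Taylor series there.

\smallskip
\emph{Step 2: the first variation.} The bound $|\psi_k|\le Cs_0^{-k}$ also holds along $\alpha\lambda$, which lies in the disk $|\xi|<2$. By \eqref{eq:bound}, formula \eqref{eq:conv} continues $\Phi$ along this path, with $\zeta$ running along the path. Let $\Phi_1$ be the continuation along $\alpha\lambda$ minus the continuation along $\alpha$. Then
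\[
\Phi_1(\xi)=\Phi_0(\xi)+\sum_{k\ge0}(-1)^k\int_p^\xi v_k(\zeta)\,\widehat S_k(\xi-\zeta)\dd\zeta .
\]
Here $\Phi_0$ collects the integrals over the fixed loop $\lambda$, and is holomorphic for $|\xi|<2$.

\smallskip
\emph{Step 3: the second variation.} By Lemma~\ref{lem:aux}, the only singularities of $v_k$ in $|\zeta|<2$ are poles at $\omega_\pm$, with principal parts $c_\pm\kappa_\pm^k(\zeta-\omega_\pm)^{-k-1}$. Since $s_0<1/100$ in the proof of that lemma, we have $|v_k|\le Cs_0^{-k}$ in this disk at distance at least $1/20$ from $\omega_\pm$. Continue $\Phi_1$ straight toward $\omega_\pm$, and then once around the circle $|\xi-\omega_\pm|=1/10$. By the residue theorem, its increment around the circle is
\[
2\pi i\,c_\pm\sum_{k\ge0}\frac{\kappa_\pm^k}{k!}\,\widehat S_k^{(k)}(\xi-\omega_\pm).
\]
By \eqref{eq:Sk}, $\widehat S_k^{(k)}(\xi)=\partial_\kappa^k[\widehat S(\kappa;\xi-\delta(\kappa))]_{\kappa=0}$. Taylor's formula in $\kappa$ shows that the increment equals
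\[
2\pi i\,c_\pm\,\widehat S\bigl(\kappa_\pm;\,\xi-\omega_\pm-\delta(\kappa_\pm)\bigr).
\]
Up to a nonzero constant, a translation and a continuation, this is $\widehat S_{Q+\kappa_\pm Z^2}(x;\cdot)$.
\end{proof}

\subsection{Iteration}

\begin{theorem}\label{thm:transfer}
Let $Q$ be admissible on $\g$ with respect to $\z$. There is a Riemannian pair $(\g',Q')$ such that
\[
\widehat S_{Q'}(x;\cdot)\leadsto\widehat S_Q(x;\cdot)\qquad\text{for all $x\in G$ near $e$.}
\]
It is obtained from a real positive definite cometric in $Q+\Sym^2\z_\C$ by adding an even number of flat directions and attaching finitely many blocks. The ranges of the blocks lie in the span of $\z$ and the flat directions.
\end{theorem}

\begin{proof}
Choose rational elements $Z_j\in\z$ whose squares span $\Sym^2\z$, and write $Q=Q_++\sum b_jZ_j^2$ with $b_j\in\C$. We move the $b_j$, one at a time, to positive real values.

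As a function of one $b_j$, the determinant of the cometric is affine and not identically zero. It thus has at most one zero. Choose a positive number $b_j'>\re b_j+|\im b_j|$ that is not this zero. The points $b_j$ and $b_j'$ are opposite corners of a rectangle with sides in the directions $1\pm i$. At least one of the two routes around the rectangle avoids the zero.

This gives a broken line of nondegenerate cometrics from $Q$ to a Riemannian one. Its segments have directions $-\kappa_\pm Z_j^2$. Subdivide it into points $Q=Q_0,Q_1,\dots,Q_n$ with
\[
Q_{l-1}=Q_l+\kappa_\pm Z_{(l)}^2,
\]
where the sign depends on $l$ and $Z_{(l)}$ is a real multiple of some $Z_j$. By compactness, a fine enough subdivision makes $Q_l+\kappa Z_{(l)}^2$ nondegenerate for $|\kappa|\le R$.

Put $\g_0=\g$ and $\Theta_0=0$. Suppose we have constructed $\g_{l-1}\supset\g$ and a positive definite cometric $\Theta_{l-1}$ on the span of the adjoined generators. Then $Q_l+\Theta_{l-1}+\kappa Z_{(l)}^2$ is block diagonal, so it is nondegenerate for $|\kappa|\le R$. Proposition~\ref{prop:step} gives an extension $(\g_l,Q_l+\Theta_l)$ with
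\[
\widehat S_{Q_l+\Theta_l}(x;\cdot)\leadsto\widehat S_{Q_{l-1}+\Theta_{l-1}}(x;\cdot)
\]
for $x\in G$ near $e$. Take $\g'=\g_n$ and $Q'=Q_n+\Theta_n$.
\end{proof}

\section{Non-isolated singularities in step two}\label{sec:two}

We compute the diagonal Borel transform of one complex cometric and find that its poles accumulate. The transfer theorem then gives a Riemannian example, and one more block gives a Carnot example.

\subsection{The heat trace of a nilmanifold}

Let $\z=\R T_1\oplus\R T_2$, and put $D_1=T_1+iT_2$ and $D_2=2T_1$. The tensors
\[
D_1D_2-D_1^2=T_1^2+T_2^2,\qquad D_2^2=4T_1^2
\]
are real and positive semidefinite. Start from the nondegenerate cometric $D_1D_2$ on $\z$, and attach a block for each of these two tensors. We obtain an admissible cometric $Q$ on a rational algebra of step two.

\begin{lemma}\label{lem:accumulate}
The germ $\widehat S_Q(e;\cdot)$ has the form
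\[
\widehat S_Q(e;\xi)=\frac2{1+\xi}\,W\Bigl(\frac{\xi^2}{1+\xi}\Bigr)+H(\xi),
\]
with $H$ holomorphic for $|\xi|<5/4$. In particular, it is not endlessly continuable.
\end{lemma}

\begin{proof}
In coordinates with $D_1=\partial_a$ and $D_2=\partial_b$, the formal kernel of $D_1D_2$ is $t^{-1}e^{-ab/t}$. Lemma~\ref{lem:block} gives
\[
S_Q(e;t)=f(itD_1,itD_2)\,e^{-ab/t}\big|_{a=b=0},\qquad
f(\nu,\mu)=W(\nu\mu-\nu^2)\,W(\mu^2).
\]
The monomial $\nu^j\mu^k$ contributes $k!\,t^k$ if $j=k$, and zero otherwise. So $\widehat S_Q(e;\xi)$ is the constant term in $\nu$ of $f(\nu,\xi/\nu)$. With $w=\nu^2$ and $\xi$ small,
\[
\widehat S_Q(e;\xi)=\frac1{2\pi i}\oint_{|w|=1/2}W(\xi-w)\,W(\xi^2/w)\,\frac{\dd w}w .
\]
Move the contour to $|w-\xi|=3$. It crosses only the pole $w=1+\xi$, which gives the displayed term. On the new contour $|\xi^2/w|<1$ whenever $|\xi|<5/4$, so the remaining integral is holomorphic in that disk.

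The solutions of $\xi^2=-l^2(1+\xi)$ give poles $\xi_l=-1-l^{-2}+O(l^{-4})$. Given a finite set $\Omega$, some $\xi_l$ with $l$ large can be reached in the disk by a path of length less than $2$ avoiding $\Omega$. The germ does not continue along that path.
\end{proof}

\begin{theorem}\label{thm:trace}
There is a compact Riemannian nilmanifold $\Gamma\backslash G'$ of step two whose complex geodesics are entire, and whose heat trace expansion has a Borel transform that is not endlessly continuable.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:transfer} to $Q$, and let $\Gamma$ be a cocompact lattice in the resulting group $G'$. By Lemmas~\ref{lem:closure} and \ref{lem:accumulate}, $\widehat S_{Q'}(e;\cdot)$ is not endlessly continuable. Local homogeneity gives
\[
\operatorname{Tr}e^{t\Delta}\sim\operatorname{vol}(\Gamma\backslash G')\,(4\pi t)^{-\dim G'/2}\,S_{Q'}(e;t).
\]
Along a complex geodesic, the left-invariant momentum $h$ satisfies $\dot h(E)=h([Q'h,E])$ for $E\in\g'$. In step two, $h$ is constant on $[\g',\g']$. The equation is then linear with constant coefficients, so $h$ is entire. The geodesic is recovered from $h$ by two quadratures.
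\end{proof}

\subsection{Horizontal endpoints in a Carnot group}

\begin{theorem}\label{thm:carnot}
There are a Carnot group of step two and a horizontal endpoint at which the Borel transform of the normalized heat expansion converges near $0$ but is not endlessly continuable.
\end{theorem}

\begin{proof}
The cometric $Q'$ above is the sum of a positive definite form $\sum_{j=1}^{2k}T_j^2$ on a central subspace, in a suitable basis, and of blocks for tensors $P^{(1)},\dots,P^{(n)}$ on that subspace. Put $w(\eta)=\prod_lW(P^{(l)}(\eta))$ and
\[
J(m)=m^{k-1}\int_{S^{2k-1}}w(\sqrt m\,\eta)\dd\eta .
\]
By Lemma~\ref{lem:block} and \eqref{eq:flat}, $J$ is a nonzero multiple of $I^{k-1}\widehat S_{Q'}(e;\cdot)$. Hence there is a length $\ell$ for which $J$ admits no finite set $\Omega_\ell$.

Attach one more block, for $\varepsilon\sum T_j^2$, and delete the term $\sum T_j^2$ from the operator. What remains is the sub-Laplacian of a Carnot group of step two, whose first layer is spanned by the generators of the blocks. Let $U_0$ be the first generator of the new block, and put $x=\exp(2U_0)$. Fourier transformation in the central variables and Mehler's formula give, as in \cite{Gaveau},
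\[
p_t(e,x)=c\,t^{-\nu}e^{-1/t}\int_0^\infty e^{-h(m)/t}\,W(\varepsilon m)J(m)\dd m,
\]
where $c,\nu>0$ and $h(m)=\pi\sqrt{\varepsilon m}\coth\bigl(\pi\sqrt{\varepsilon m}\bigr)-1$. The function $h$ is increasing on $[0,\infty)$. For small $\varepsilon$ it is univalent on $|m|<2\ell$, and $W(\varepsilon m)$ is holomorphic and nonzero there.

Define a germ $\varrho$ by $\varrho(h(m))h'(m)=W(\varepsilon m)J(m)$. By Watson's lemma, the Borel transform of the normalized expansion of $p_t(e,x)$ is a nonzero multiple of $\varrho^{(k-1)}$. The map $h$ sends paths from $0$ of length less than $\ell$ to paths of bounded length. If $\varrho$ were endlessly continuable, pulling back one of its finite sets by $h$ would give a set $\Omega_\ell$ for $J$. This is a contradiction.
\end{proof}

\section{A natural boundary in step three}\label{sec:three}

We first realize a class of polynomial operators as null reductions of admissible cometrics. Within this class we compute the Borel transform in terms of a boundary value problem for an ordinary differential equation. We then choose an equation that is solved by Eisenstein series.

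\subsection{Polynomial operators as reductions of invariant ones}

Let $\Delta$ be a Euclidean Laplacian in $x\in\R^n$, and let $s,y\in\C^2$ and $r\in\C$ be further variables. Consider
\begin{equation}\label{eq:class}
\mathcal L=\Delta+\partial_r^2+\partial_s\cdot\partial_y+\mathcal R .
\end{equation}
Here $\mathcal R$ is a sum of symmetrized products $\frac12(EE'+E'E)$. In each of them, $E=p(x)\partial_{y_j}$ for a complex polynomial $p$ of degree at most two, and $E'$ is one of $\partial_{x_i},\partial_{y_l},\partial_r$. Two applications of Lemma~\ref{lem:null} show that $\mathcal L$ is nondegenerate. We write $S_{\mathcal L}(s;t)$ for its series at the point with coordinate $s$ and with $x=y=r=0$.

\begin{proposition}\label{prop:realize}
There are a rational nilpotent algebra $\g$ of step three, an admissible cometric $Q$ on $\g$, and a real-analytic embedding $\iota:\C^2\to G$ with $\iota(0)=e$, such that $S_Q(\iota(s);t)=S_{\mathcal L}(s;t)$ for small $s$.
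\end{proposition}

\begin{proof}
\emph{Step 1: making the coefficients invariant.} For $j=1,2$ and multi-indices $|\alpha|\le2$, introduce complex variables $y_{j\alpha},s_{j\alpha}$, with $y_{j0}=y_j$ and $s_{j0}=s_j$. For $\deg p\le2$, put
\[
Y_j(p)=\sum_{|\alpha|\le2}\frac{\partial^\alpha p(x)}{\alpha!}\,\partial_{y_{j\alpha}} .
\]
Then $Y_j(x^\beta)=\sum_\alpha\rho_{\beta\alpha}(x)\partial_{y_{j\alpha}}$, where $\rho(x)$ is the matrix of translation by $x$ on polynomials of degree at most two. We have $\rho(x)=\exp\sum x_iN_i$ for commuting integer matrices $N_i$. Every product of three of the $N_i$ vanishes, while $N_i^2\ne0$. The dual fields $Y^*_{j\beta}=\sum_\alpha\rho_{\alpha\beta}(-x)\partial_{s_{j\alpha}}$ satisfy
\begin{equation}\label{eq:pairing}
\sum_\beta Y_j(x^\beta)\,Y^*_{j\beta}=\sum_\alpha\partial_{s_{j\alpha}}\partial_{y_{j\alpha}} .
\end{equation}
Define $\mathcal L_1$ from $\mathcal L$ by replacing each field $p\,\partial_{y_j}$ in $\mathcal R$ with $Y_j(p)$, and the term $\partial_{s_j}\partial_{y_j}$ with \eqref{eq:pairing}. Apply Lemma~\ref{lem:null} to the pairs $(a,b)=(s_{j\alpha},y_{j\alpha})$ with $\alpha\ne0$. This turns $\mathcal L_1$ back into $\mathcal L$. Hence $S_{\mathcal L_1}=S_{\mathcal L}$ at the points where $s_{j\alpha}=0$ for all $\alpha\ne0$.

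Collect the variables $y_{j\alpha},s_{j\alpha},r$ into $z\in\C^m$, and list the fields $Y_j(x^\beta),Y^*_{j\beta},\partial_r$ as $V_1,\dots,V_m$. In a suitable order,
\begin{equation}\label{eq:triangular}
V_l=\partial_{z_l}+\sum_{l'<l}v_{ll'}(x)\,\partial_{z_{l'}} .
\end{equation}
Moreover $\mathcal L_1=\Delta+\mathcal R_1$, where $\mathcal R_1$ is a combination, with constant complex coefficients, of the symmetrized products of $V_l$ with $V_{l'}$ and with $\partial_{x_i}$.

\smallskip
\emph{Step 2: passing to a real group.} Consider the real manifold $\R^n\times\C^m\times\C^m\times\R^m$ with coordinates $(x,z,w,c)$. Take the fields $\partial_{x_i}$ and $\partial_{c_l}$, and the real and imaginary parts of $V_l$ and $\partial_{w_l}$. They form a left-invariant frame for a semidirect product $G=\R^n\ltimes\R^{5m}$. The brackets are given by the matrices $N_i$ and $-N_i^{\mathsf T}$, so the Lie algebra is rational and of step three. Let $\z$ be the central subspace of the $w$ and $c$ directions. Define $Q$ by
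\[
L_Q=\Delta+\mathcal R_1+\overline{\mathcal R_1}+C\sum_lV_l\overline V_l
+\sum_l\bigl(\overline V_l\,\partial_{w_l}+V_l\,\partial_{\bar w_l}\bigr)
+\sum_l\partial_{c_l}\partial_{\bar w_l}.
\]
The last sum lies in $\Sym^2\z_\C$, and the rest is real. For large $C$, the first four terms are positive definite in the $x$ and $z$ directions. Replacing the last sum by a large multiple of $\sum(\partial_{w_l}\partial_{\bar w_l}+\partial_{c_l}^2)$ then gives a positive definite $Q_+$ with $Q-Q_+\in\Sym^2\z_\C$.

On $G_\C$ the coordinates $z,\bar z,w,\bar w$ are independent. Apply Lemma~\ref{lem:null} to the pairs $(a,b)=(c_l,\bar w_l)$. This removes every term containing some $\partial_{\bar w_l}$. By \eqref{eq:triangular}, $\partial_{w_1}$ occurs only in the term $\partial_{w_1}\partial_{\bar z_1}$, so the lemma applies to $(a,b)=(w_1,\bar z_1)$. After this reduction $\overline V_2$ becomes $\partial_{\bar z_2}$, and the lemma applies to $(w_2,\bar z_2)$. Continuing in this way, we remove all the $\overline V_l$ and arrive at $\mathcal L_1$.

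Thus $Q$ is nondegenerate, hence admissible, and $S_Q=S_{\mathcal L_1}$ on $\{w=c=0\}$. Let $\iota(s)$ be the real point with $s_{j0}=s_j$ and all other coordinates zero.
\end{proof}

\subsection{An exactly solvable heat equation}

Take $n=2d$, with complex coordinates $u$ and $v=\bar u$ on $\R^{2d}$. These become independent after complexification. Let $X(u)$ be a polynomial vector field on $\C^d$. Let $F(u;k,s,q)$ be a polynomial with values in $\C^d$ that is homogeneous of degree two in $(k,s,q)\in\C^d\times\C^2\times\C$. Put
\begin{equation}\label{eq:model}
\begin{split}
\mathcal L={}&\partial_u\cdot\partial_v+\partial_r^2+\partial_s\cdot\partial_y\\
&+\bigl(X\cdot\partial_u+\tfrac12\dv X\bigr)\partial_{y_1}-v\cdot F(u;\partial_v,\partial_y,\partial_r).
\end{split}
\end{equation}
We associate with $\mathcal L$ the system
\begin{equation}\label{eq:ode}
\dot u=k+s_1X(u),\qquad \dot k=F(u;k,s,q),\qquad u(0)=0,\qquad k(0)=k^0,
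\end{equation}
on $0\le\tau\le1$, with parameters $s$ and $q$. To first order in $(k^0,s,q)$ we have $u(1)=k^0+s_1X(0)$. Hence, for small $(u,s,q)$, there is a unique solution with $k^0$ small and $u(1)=u$. Along this solution, define the holomorphic functions
\begin{equation}\label{eq:amplitude}
\mathsf k(u,s,q)=k(1),\qquad
\mathsf a(u,s,q)=\frac{\exp\bigl(\frac{s_1}2\int_0^1\dv X(u(\tau))\dd\tau\bigr)}{\det\bigl(\partial u(1)/\partial k^0\bigr)} .
\end{equation}

\begin{proposition}\label{prop:exact}
For small $s$, at the point $u=v=y=r=0$,
\[
\widehat S_{\mathcal L}(s;\xi)=\frac1\pi\int_0^\pi\mathsf a\bigl(0,s,\sqrt{-\xi}\cos\phi\bigr)\dd\phi .
\]
\end{proposition}

\begin{proof}
For $\lambda\in\C$, put $\mathfrak k=t^{-1}\mathsf k(u,s,t\lambda)$ and $\mathfrak a=t^{-d-2}\mathsf a(u,s,t\lambda)$. We claim that
\[
\Phi_\lambda=\mathfrak a\,\exp\bigl(-v\cdot\mathfrak k-y\cdot s/t-\lambda r+\lambda^2t\bigr)
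\]
solves the heat equation exactly. The operators $\partial_v,\partial_y,\partial_r$ multiply $\Phi_\lambda$ by $-\mathfrak k$, $-s/t$ and $-\lambda$. Introduce the vector field
\[
\mathcal V=\bigl(\mathfrak k+s_1X/t\bigr)\cdot\partial_u+(s/t)\cdot\partial_s .
\]
Since $(\partial_t+\mathcal V)(s/t)=0$, the equation $(\partial_t-\mathcal L)\Phi_\lambda=0$ is equivalent to the pair
\begin{equation}\label{eq:transport}
(\partial_t+\mathcal V)\mathfrak k=F(u;\mathfrak k,s/t,\lambda),\qquad
\partial_t\mathfrak a+\dv(\mathfrak a\mathcal V)=\frac{s_1}{2t}(\dv X)\,\mathfrak a .
\end{equation}

Let $(U,K)$ solve \eqref{eq:ode} with parameters $(s',\lambda)$ and $K(0)=K^0$. By homogeneity, $\tau\mapsto(U(t\tau),tK(t\tau))$ solves \eqref{eq:ode} with parameters $(ts',t\lambda)$. So $\mathfrak k=K(t)$ along the curve $t\mapsto(U(t),ts')$, and this curve is an integral curve of $\mathcal V$. This proves the first equation in \eqref{eq:transport}. The Jacobian of $(K^0,s')\mapsto(U(t),ts')$ is $t^{d+2}$ times the determinant in \eqref{eq:amplitude}. Liouville's formula then gives the second equation.

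To first order, $\mathsf k=u-s_1X(0)$. Let $\hat x$ denote all the space variables divided by $\sqrt t$. Taylor expansion gives
\[
\Phi_\lambda=t^{-d-2}e^{-\left(v\cdot(u-s_1X(0))+y\cdot s\right)/t}\,e^{\lambda^2t-\lambda r}
\sum_{j\ge0}t^{j/2}P_j\bigl(\hat x,\lambda\sqrt t\bigr),
\]
with polynomials $P_j$ and $P_0=1$. In each weight, the heat equation involves only finitely many terms. Termwise integration over $\lambda\in i\R$ therefore gives a formal solution. Its Gaussian factor has exponent $-\bigl(v\cdot(u-s_1X(0))+y\cdot s+r^2/4\bigr)/t$, which is the exponent belonging to the second-order part of $\mathcal L$ at the origin. So this solution lies in $\M_{\mathcal L}$, and Lemma~\ref{lem:unique} identifies it with a nonzero multiple of $\K_{\mathcal L}$.

Setting $u=v=y=r=0$ and $t\lambda=i\eta$, we find, as formal series,
\[
S_{\mathcal L}(s;t)=(\pi t)^{-1/2}\int_\R e^{-\eta^2/t}\,\mathsf a(0,s,i\eta)\dd\eta .
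\]
Odd powers of $\eta$ contribute nothing. The power $\eta^{2j}$ contributes
\[
\frac{\Gamma(j+\frac12)}{\sqrt\pi\,j!}\,\xi^j=\frac1\pi\int_0^\pi\bigl(\sqrt\xi\cos\phi\bigr)^{2j}\dd\phi
\]
to the Borel transform, which proves the formula.
\end{proof}

\subsection{A boundary value problem solved by Eisenstein series}

We regard the Eisenstein series $E_2,E_4,E_6$ as functions of $z$, with nome $e^z$ and $\re z<0$. Ramanujan's equations \cite{Ramanujan} are
\[
E_2'=\frac{E_2^2-E_4}{12},\qquad E_4'=\frac{E_2E_4-E_6}3,\qquad E_6'=\frac{E_2E_6-E_4^2}2 .
\]
With $\mathbf E=(1,E_2,E_4,E_6)$, they read $\mathbf E'=\Lambda(\mathbf E,\mathbf E)$ for a symmetric bilinear map $\Lambda:\C^4\times\C^4\to\C^4$.

Take $d=12$ and $u=(u_1,u_2,\mathbf u,\mathbf w,u_3,u_4)$, with $\mathbf u,\mathbf w\in\C^4$. Write
\[
\mathbf U=\mathbf E(-1)+\mathbf u=(U_0,U_2,U_4,U_6).
\]
We choose $X$ and $F$ so that \eqref{eq:ode} becomes
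\begin{equation}\label{eq:system}
\begin{aligned}
\dot u_1&=k_1,&\dot k_1&=-2s_1q,\\
\dot u_2&=k_2,&\dot k_2&=5s_1^2u_1-s_2q,\\
\dot{\mathbf u}&=k_{\mathbf u}+s_1\Lambda(\mathbf U,\mathbf w),&\dot k_{\mathbf u}&=0,\\
\dot{\mathbf w}&=k_{\mathbf w}+s_1\bigl(u_2\mathbf U+\Lambda(\mathbf w,\mathbf w)\bigr),\qquad&\dot k_{\mathbf w}&=0,\\
\dot u_3&=k_3+s_1U_4,&\dot k_3&=0,\\
\dot u_4&=k_4,&\dot k_4&=s_1k_3u_4 .
\end{aligned}
\end{equation}
The first two lines drive $\mathbf U$ along the curve $\mathbf E$ and back to its starting point. The fifth line records the mean of $E_4$ along the way. The last line turns certain values of this mean into conjugate points.

The field $X$ has degree two, and
\[
v\cdot F(u;\partial_v,\partial_y,\partial_r)
=-2v_1\partial_{y_1}\partial_r+5u_1v_2\partial_{y_1}^2-v_2\partial_{y_2}\partial_r+u_4v_4\partial_{y_1}\partial_{v_3}.
\]
Each term is a product of two commuting fields of the kind allowed in \eqref{eq:class}. So the operator \eqref{eq:model} belongs to that class. From now on $\mathcal L$ denotes this operator.

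Put $b=\tau(1-\tau)$, and define
\[
\mu(z)=\int_0^1E_4\bigl(-1+z(4b)^3\bigr)\dd\tau,\qquad \re z<1 .
\]

\begin{lemma}\label{lem:cusps}
For every $\sigma>0$, the points $z$ with $\sigma^2\mu(z)\in\{\pi^2j^2:j\ge1\}$ accumulate at every point of the line $\re z=1$.
\end{lemma}

\begin{proof}
It suffices to treat $z_0=1+2\pi ia/c$ for a reduced fraction $a/c$. Modularity gives, for some integer $a'$,
\[
E_4(z_0-1-\varepsilon)=\Bigl(\frac{2\pi}{c\,\varepsilon}\Bigr)^4
E_4\Bigl(\frac{2\pi ia'}c-\frac{4\pi^2}{c^2\varepsilon}\Bigr),\qquad\re\varepsilon>0 .
\]
Let $\varepsilon$ range over a bounded part of a sector $|\arg\varepsilon|\le\phi_0<\pi/2$. The last factor is then bounded, and it tends to $1$ as $\varepsilon\to0$.

Take $z=z_0-\delta\zeta$, with $\delta>0$ small and $\zeta$ in a compact subset of the right half-plane. With $\beta=(4b)^3\in[0,1]$, the integrand of $\mu(z)$ is $E_4(z_0-1-\varepsilon)$, where
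\[
\varepsilon=\beta\,\delta\zeta+(1-\beta)z_0 .
\]
These values lie in a bounded part of a fixed such sector. Substitute $\tau=\frac12+\sqrt\delta\,w$, so that $\beta=(1-4\delta w^2)^3$. Then $\varepsilon/\delta\to\zeta+12z_0w^2$, and $\re\varepsilon\ge c_1\delta(1+w^2)$ for some $c_1>0$. By dominated convergence,
\[
\delta^{7/2}\mu(z_0-\delta\zeta)\longrightarrow
\Bigl(\frac{2\pi}c\Bigr)^4\int_\R\frac{\dd w}{(\zeta+12z_0w^2)^4}
=\Bigl(\frac{2\pi}c\Bigr)^4\frac{5\pi}{16\sqrt{12z_0}}\;\zeta^{-7/2},
\]
locally uniformly for $\re\zeta>0$. Since $7/2>2$, the limit takes every nonzero value in this half-plane, including $\pi^2/\sigma^2$. Choose $\delta=j^{-4/7}$. For large $j$, Hurwitz's theorem gives a solution of $\sigma^2\mu(z)=\pi^2j^2$ with $z-z_0=O(j^{-4/7})$.
\end{proof}

\begin{lemma}\label{lem:poles}
Let $\sigma>0$ be small, and put $s=(\sigma,\sigma^3)$ and $h=4608/\sigma^5$. The germ $q\mapsto\mathsf a(0,s,q)$ extends meromorphically to $\re q<h$. Its poles accumulate at every point of the line $\re q=h$.
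\end{lemma}

\begin{proof}
Put $\vartheta(\tau)=q\sigma^5b^3/72=(q/h)(4b)^3$. We claim that the following is a solution of \eqref{eq:system}:
\begin{gather*}
u_1=q\sigma b,\qquad u_2=\ddot\vartheta/\sigma^2,\qquad
\mathbf U=\mathbf E(-1+\vartheta),\qquad \mathbf w=\dot\vartheta\,\mathbf U/\sigma,\\
k_1=\dot u_1,\qquad k_2=\dot u_2,\qquad k_{\mathbf u}=k_{\mathbf w}=0,\qquad u_4=k_4=0,\\
k_3=-\sigma\mu(q/h),\qquad u_3=\int_0^\tau(k_3+\sigma U_4)\dd\tau' .
\end{gather*}
The first two lines of \eqref{eq:system} follow from $\ddot b=-2$ and $(b^3)^{(4)}=72(5b-1)$. The next two follow from
\begin{align*}
\dot{\mathbf U}&=\dot\vartheta\,\Lambda(\mathbf U,\mathbf U)=\sigma\Lambda(\mathbf U,\mathbf w),\\
\dot{\mathbf w}&=\bigl(\ddot\vartheta\,\mathbf U+\dot\vartheta^2\Lambda(\mathbf U,\mathbf U)\bigr)/\sigma
=\sigma\bigl(u_2\mathbf U+\Lambda(\mathbf w,\mathbf w)\bigr).
\end{align*}
The last two are immediate. The function $\vartheta$ vanishes to third order at $\tau=0$ and $\tau=1$. Together with the choice of $k_3$, this gives $u(0)=u(1)=0$.

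For small $(\sigma,q)$ the initial momentum is small, so this is the solution used in \eqref{eq:amplitude}. It is holomorphic in $q$ on the whole half-plane $\re q<h$. Hence the numerator in \eqref{eq:amplitude} is holomorphic and nonzero there. The denominator is computed from the linear variational equation, so it is holomorphic there too. It is nonzero at $q=0$.

Because $u_4=0$, the variational equation splits into two independent systems. One does not involve $u_4$ or $k_4$. The other is $\delta\ddot u_4=-\sigma^2\mu\,\delta u_4$, with $\mu=\mu(q/h)$. Thus the denominator is a holomorphic function times
\[
\frac{\sin(\sigma\sqrt\mu)}{\sigma\sqrt\mu}.
\]
Every zero of this factor is a pole of $\mathsf a$, and Lemma~\ref{lem:cusps} applies.
\end{proof}

\subsection{The natural boundary}

With $s$ and $h$ as in Lemma~\ref{lem:poles}, let
\[
\Pi=\{-q^2:|\re q|<h\}=\Bigl\{\xi:\re\xi>\frac{(\im\xi)^2}{4h^2}-h^2\Bigr\}.
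\]
This is a convex domain that contains $0$ and is bounded by a parabola.

\begin{theorem}\label{thm:boundary}
For small $\sigma>0$, the germ $\widehat S_{\mathcal L}(s;\cdot)$ cannot be continued along any path that meets $\partial\Pi$.
\end{theorem}

\begin{proof}
Write $\mathsf a(q)=\mathsf a(0,s,q)$, and define $f$ by $f(-q^2)=\frac12\bigl(\mathsf a(q)+\mathsf a(-q)\bigr)$. By Lemma~\ref{lem:poles}, $f$ is meromorphic on $\Pi$. The function $\mathsf a(-q)$ is meromorphic across the line $\re q=h$. Near any point of that line it can therefore cancel only finitely many poles of $\mathsf a(q)$. So the poles of $f$ accumulate at every point of $\partial\Pi$. Proposition~\ref{prop:exact} gives
\[
\widehat S_{\mathcal L}(s;\xi)=\frac1\pi\int_0^\pi f(\xi\cos^2\phi)\dd\phi .
\]

Let $\Pi'\Subset\Pi$ be a convex domain containing $0$. On $\Pi'$, write $f$ as a holomorphic function plus the principal parts at its finitely many poles $\omega$. We use the identity
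\[
\frac1\pi\int_0^\pi\frac{\dd\phi}{\omega-\xi\cos^2\phi}=\frac1{\omega\sqrt{1-\xi/\omega}}
\]
and its derivatives in $\omega$. They give
\[
\widehat S_{\mathcal L}(s;\xi)=H(\xi)+\sum_\omega R_\omega(\xi)\sqrt{1-\xi/\omega}.
\]
Here $H$ is holomorphic on $\Pi'$. Each $R_\omega$ is rational, with a pole at $\omega$ of the same order as that of $f$, and no other finite pole. Continuation inside $\Pi'$ only changes the signs of the square roots. Every branch is therefore unbounded at every $\omega$. Since $\Pi'$ is arbitrary, the germ cannot be continued to a pole of $f$ along any path in $\Pi$.

Suppose that the germ continues along a path that first meets $\partial\Pi$ at $\xi_0$. The resulting germ is holomorphic on a disk $D$ about $\xi_0$. The convex set $D\cap\Pi$ contains a pole $\omega$ of $f$. Stop the path just before $\xi_0$ and go straight to $\omega$. This continues the germ to $\omega$ inside $\Pi$, which is impossible.
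\end{proof}

\begin{theorem}\label{thm:main}
Apply Proposition~\ref{prop:realize} to $\mathcal L$, and then Theorem~\ref{thm:transfer} to the resulting cometric. The Riemannian group $(G',Q')$ so obtained, with the points $x_\sigma=\iota(\sigma,\sigma^3)$, has the properties stated in Theorem~A.
\end{theorem}

\begin{proof}
The algebra $\g'$ is rational and of step three, so $G'$ has a cocompact lattice. The pair $(G',Q')$ does not depend on $\sigma$. For all small $\sigma>0$,
\[
\widehat S_{Q'}(x_\sigma;\cdot)\leadsto\widehat S_Q(x_\sigma;\cdot)=\widehat S_{\mathcal L}\bigl((\sigma,\sigma^3);\cdot\bigr).
\]
Theorem~\ref{thm:boundary} now gives (i). The paths that end outside $\overline\Pi$ form a nonempty open set, so the germ on the right does not have the Iversen property. Lemma~\ref{lem:closure} then gives (ii) and the first assertion of (iii).

The initial velocities of the complex geodesics $[0,1]\to G'_\C$ from $e$ to $x_\sigma$ form an analytic subset of an open subset of $\g'_\C$. This set has countably many irreducible components. By the first variation formula, the action is constant on each of them. This proves the second assertion of (iii).
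\end{proof}

\section{Conclusions and further questions}\label{sec:conclusion}

A Riemannian metric can be homogeneous and polynomial, with a nondegenerate algebraic complexification and a compact quotient, and still have a heat expansion that is not resurgent. In step three, uncountably many Borel singularities can fail to be action differences. In step two, completeness of the complex geodesic flow does not ensure endless continuability. In both cases the cause is that the Borel monodromy of a Riemannian heat expansion contains the heat expansions of complex metrics.

Our groups have large dimension, which we have not tried to reduce. The endpoints are special, and the obstruction is detected after several monodromies. The results therefore leave three questions open.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Does the conjecture hold, for a fixed algebraic metric, at almost every pair of nearby endpoints?
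\item Does the Borel transform always have the Iversen property on groups of step two?
\item Can the Iversen property fail on a compact real-algebraic manifold with an algebraic metric? The compact quotients used here are only locally algebraic.
\end{enumerate}

\end{document}
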